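# The sharp stability threshold for isospinning baby Skyrmions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when the isospinning charge-1 hedgehog of the baby Skyrme model is linearly stable. The mass parameter $\mu$ is arbitrary, the frequency is any $0\le\omega<\mu$, and no symmetry is imposed on the perturbations. For $\omega\le1$ the hedgehog exists, and the Hessian of its pseudoenergy is nonnegative and vanishes only on the symmetry modes. This includes $\omega=1$, where the effective target metric degenerates. For $\mu>1$ the hedgehog also exists beyond $\omega=1$. There, however, hedgehogs of every charge have an ergoregion, and we prove that each sufficiently large azimuthal sector contains an exponentially growing mode. The numerically observed threshold $\min(\mu,1)$ is therefore exact for the charge-1 hedgehog.

## I. Introduction

Baby Skyrmions [1,2] are the solitons of a planar version of Skyrme's model of nuclei. They are a standard test case for how a Skyrmion responds to internal rotation once the rigid-body approximation is dropped.

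Piette, Schroers and Zakrzewski [2] studied rotationally symmetric isospinning solutions and found that exponential localization requires $\omega<\mu$. Harland, Jäykkä, Shnir and Speight [3] observed that the pseudoenergy of Skyrme-type models is unbounded below for $\omega>1$. Battye and Haberichter [4], and independently Halavanau and Shnir [5], then relaxed isospinning baby Skyrmions numerically without symmetry assumptions. They found stable solutions up to $\omega=\min(\mu,1)$ and concluded that faster hedgehogs are unstable.

To our knowledge, neither half of this conclusion has been proved. Below the threshold, the relaxations cover finitely many parameter values. Above it, the failure of a minimization algorithm does not establish a dynamical instability: as noted in [3], conservation laws do not imply that saddle points of the pseudoenergy are unstable. In this article we prove both halves for the charge-1 hedgehog, and the second half for hedgehogs of every charge.

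The closest rigorous stability results concern static chiral skyrmions [6,7], whose energy has neither a Skyrme term nor a degenerate metric. From that work we borrow the Fourier analysis of the Hessian and the use of null Lagrangians. Inverse variables are familiar from nonlinear elasticity and were applied to radial Skyrmions in [8]. The new ingredients of our stability proof are the profile inequality of Lemma 2 and a null Lagrangian that depends on the azimuthal number.

The instability is of the type found by Friedman for rotating stars [9]. Comins and Schutz analysed it by WKB methods [10], and Moschidis proved unbounded growth for scalar waves [11]. We construct exponentially growing modes for the coupled, massive fluctuation system of the soliton. Passing from approximate to exact modes is in the spirit of [12].

Sec. II sets up the problem and states the theorem. Sec. III derives two inequalities for the profile, which Sec. IV uses to prove stability. Sec. V constructs the growing modes, and Sec. VI concludes. Existence is proved in the Appendix.

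## II. Isospinning hedgehogs and their fluctuations

The field $\phi:\mathbb R^{2+1}\to S^2$ has Lagrangian density

$$\mathcal L=\tfrac12\partial_j\phi\cdot\partial^j\phi-\tfrac14\mathcal F_{jl}\mathcal F^{jl}-\mu^2(1-\phi_3),\qquad \mathcal F_{jl}=\phi\cdot(\partial_j\phi\times\partial_l\phi).$$

Rotating a map $\psi:\mathbb R^2\to S^2$ about the third axis with frequency $\omega$ gives a solution exactly when $\psi$ is a critical point of the pseudoenergy [3]

$$F_\omega=M-\tfrac12\omega^2\Lambda=\int\Big\{\tfrac12\big(|\nabla\psi|^2-\omega^2|\nabla\psi_3|^2+\mathcal F_{12}^2\big)+U\Big\}\,d^2x .$$

Here $M$ is the static energy, $\Lambda$ is the moment of inertia, and

$$U=(\mu^2-\omega^2)z+\tfrac12\omega^2z^2,\qquad z=1-\psi_3 .$$

We assume $0\le\omega<\mu$ throughout, so that $U_z=dU/dz>\omega^2z$.

For a charge $B\ge1$ consider

$$\phi=\big(\sin f(r)\cos(B\theta-\omega t),\ \sin f(r)\sin(B\theta-\omega t),\ \cos f(r)\big),$$

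and write

$$s=\sin f,\quad c=\cos f,\quad \kappa=1-\omega^2s^2,\quad A=\kappa f'^2,\quad D=\frac{B^2s^2}{r^2},\quad b=\sqrt D\,|f'| .$$

The field equation becomes

$$\frac1r\big(r(\kappa+D)f'\big)'=\Big(\frac{B^2}{r^2}-\omega^2\Big)sc\,f'^2+\frac{B^2sc}{r^2}+sU_z. \tag{1}$$

By a *hedgehog* we mean a smooth solution of this form with $f(0)=\pi$, $f'<0$ for $r>0$, $f,f'\to0$ at infinity, and $\kappa+D>0$. The last condition says that (1) is nonsingular. It is automatic for $\omega\le1$, because then $\kappa\ge c^2$. Linearizing (1) at $f=0$ gives $f'/f\to-\sqrt{\mu^2-\omega^2}$, so $f$ and its derivatives decay exponentially.

A dot will denote differentiation in $\tau=\log r$. By (1), the radial stress $T$ satisfies

$$T=\tfrac12(A-D+b^2)-U,\qquad \dot T=D-A. \tag{2}$$

Let $\eta$ be a perturbation tangent to $S^2$ along $\phi$, and let $\nabla$ be the covariant derivative. Up to a divergence, the second variation of $\mathcal L$ is

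$$\nabla_j\eta\cdot\nabla^j\eta-\tfrac12\delta\mathcal F_{jl}\,\delta\mathcal F^{jl}+(\partial_j\mathcal F^{jl})\,\phi\cdot(\eta\times\nabla_l\eta)-(\eta\times\partial_j\phi)\cdot(\eta\times\partial^j\phi)-\mu^2\phi_3|\eta|^2, \tag{3}$$

where $\delta\mathcal F_{jl}=\partial_j[\phi\cdot(\eta\times\partial_l\phi)]-(j\leftrightarrow l)$. In the isorotating frame the coefficients do not depend on time. The field $e^{-i\sigma t}\eta(x)$ solves the linearized equation when

$$\mathsf P(\sigma)\eta=0,\qquad \mathsf P(\sigma)=\mathsf Q+\sigma\mathsf G-\sigma^2\mathsf M .$$

The forms $\mathsf Q,\mathsf G,\mathsf M$ are Hermitian on $H^1$. The form $\mathsf Q$ is the Hessian of $F_\omega$, and the density of $\mathsf M$ lies between $|\eta|^2$ and a constant multiple of $|\eta|^2$. A *growing mode* is a nonzero solution $\eta\in H^1$ with $\operatorname{Im}\sigma>0$.

**Theorem.** *Let $\mu>0$ and $0\le\omega<\mu$.*

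*(i) A charge-1 hedgehog exists for every $\omega\le1$. If $\mu>1$, there is $\omega_*\in(1,\mu]$ such that one exists for every $\omega<\omega_*$.*

*(ii) If $\omega\le1$, every charge-1 hedgehog has $\mathsf Q\ge0$, with kernel spanned by the two translations and the isorotation. It has no growing mode. If $\omega<1$, it is a strict local minimum of $F_\omega$, and of the energy at fixed isospin, modulo symmetries and in the topology of $H^1\cap W^{1,\infty}$.*

*(iii) If $\omega>1$, every hedgehog of every charge is exponentially unstable. For each $N$ and all sufficiently large $m$, it has a growing mode with azimuthal number $m$ and $0<\operatorname{Im}\sigma\le m^{-N}$.*

## III. Inequalities for the profile function

In this section and the next, $B=1$ and $\omega\le1$. Define

$$\rho=-\frac{rf'}{s},\qquad \xi=\rho c,\qquad w=\sqrt\kappa\,\rho,\qquad h=f'^2 .$$

Then

$$A=w^2D,\quad b=\rho D,\quad b^2=hD,\quad h=\rho b,\quad |\xi|\le w,\quad \dot z=-\rho s^2,\quad \dot D=-2(1+\xi)D .$$

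We have $f'(0)<0$ (see the Appendix), so $\rho\to1$ at the origin. At infinity $\rho\to\infty$. Equation (1) is equivalent to

$$(\kappa+D)\dot\rho=c\big[\rho^2(1-2\omega^2s^2+2D)-1\big]+2D\rho-\frac{s^2U_z}{D}, \tag{4}$$

which in turn gives

$$(\kappa+D)\frac{\dot b}{b}=-c\Big(\rho+\frac1\rho\Big)-2\kappa-\frac{s^2U_z}{b}. \tag{5}$$

**Lemma 1.** *$\rho\ge1$ everywhere.*

*Proof.* Put $Y=D/z^2$, so that $\dot Y=2(\rho-1)Y$. The right side of (4) equals

$$s^2z\,\Gamma+(\rho-1)\big[c(\rho+1)(1-2\omega^2s^2+2D)+2D\big],\qquad \Gamma=2Y-\frac{2\omega^2c}{z}-\frac{U_z}{Yz^3}.$$

Suppose that $\rho<1$ on a maximal interval $(\tau_1,\tau_2)$. On this interval $Y$ decreases while $c/z$ and $U_z/z^3$ increase, so $\Gamma$ is strictly decreasing. The endpoint $\tau_2$ is finite and $\dot\rho(\tau_2)\ge0$. Hence $\Gamma(\tau_2)\ge0$, and $\Gamma>0$ for $\tau_1<\tau<\tau_2$.

If $\tau_1$ is finite, then $\Gamma(\tau_1)>0$ and so $\dot\rho(\tau_1)>0$, which is impossible. If $\tau_1=-\infty$, the square bracket tends to $-2-2D(0)<0$ at the origin, so $\dot\rho>0$ there. This is incompatible with $\rho<1$ and $\rho\to1$. ∎

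When $\omega$ is close to $1$ we have $w<1$ near the equator $f=\pi/2$, and this will produce a negative term in the Hessian. The next lemma shows that the Skyrme term is large wherever that happens.

**Lemma 2.** *$h>\frac12(1-w^2)$ for all $r>0$.*

*Proof.* Consider

$$Z=D\big[h-\tfrac12(1-w^2)\big]=b^2+\tfrac12(A-D)=T+\tfrac12b^2+U .$$

Since $Z>0$ for large $r$, it suffices to show that $\dot Z<0$ at every zero of $Z$.

At such a zero, (2) gives $\dot Z=2b^2+b\dot b-\rho s^2U_z$. Moreover $|c|\rho\le w<1$. By Lemma 1,

$$2b\le2h=1-\kappa\rho^2\le\omega^2s^2\le2z .$$

Together with $U_z>\omega^2z$, this gives $s^2U_z/b>2z$. It follows that $\rho s^2U_z>2zb\ge2b^2$.

It remains to check that $\dot b\le0$. For $c\ge0$ this is immediate from (5). For $c<0$ it follows from (5) and $|c|(\rho+1/\rho)<2<2z$. ∎

## IV. Stability for $\omega\le1$

Since $b>0$ everywhere, $d\psi$ is invertible. Every smooth, compactly supported perturbation is therefore $\eta=-d\psi(X)$ for a smooth, compactly supported vector field $X$. Set $y=x+\epsilon X$ and $J=\det Dy$. A change of variables gives

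$$F_\omega[\psi\circ y^{-1}]=\int\Big\{\frac{A\,|r^{-1}\partial_\theta y|^2+D\,|\partial_ry|^2+b^2}{2J}+UJ\Big\}\,d^2x .$$

As $\psi$ is critical, the second derivative at $\epsilon=0$ is $\mathsf Q[\eta]$. Let $e_1,e_2$ be the radial and angular unit vectors, and put $X_{ij}=e_i\cdot\partial_{e_j}X$. Expanding, we obtain

$$\begin{aligned}\mathsf Q=\int\Big\{&(A-D)(X_{11}^2+X_{12}^2)+D(X_{11}-X_{22})^2+D(X_{12}+X_{21})^2\\&+b^2(X_{11}+X_{22})^2-2T\det(X_{ij})\Big\}\,d^2x .\end{aligned}$$

Different Fourier modes decouple, as do the two parities under reflection. For $m\ge1$ the two parities are related by a rotation. It is therefore enough to take

$$X=\alpha(r)\cos m\theta\,e_1+\beta(r)\sin m\theta\,e_2 .$$

The angular mean of $r^2\det(X_{ij})$ is $\frac14\frac{d}{d\tau}(\alpha^2+\beta^2+2m\alpha\beta)$. The expression in parentheses vanishes at the origin because $X$ is smooth. Integrating by parts with (2) gives

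$$\begin{aligned}\mathsf Q_m=\pi\int\Big\{&(A-D)\big[\dot\alpha^2+(m^2-1)\alpha^2\big]+D(\dot\alpha-\alpha-m\beta)^2\\&+D(\dot\beta-\beta-m\alpha)^2+b^2(\dot\alpha+\alpha+m\beta)^2\Big\}\,d\tau .\end{aligned} \tag{6}$$

For $m=0$ and $X=\alpha e_1+\beta e_2$, the same formula holds with prefactor $2\pi$.

For $m\ge1$ we add the total derivative $2m(1-\nu)\frac{d}{d\tau}(D\alpha\beta)$ to the integrand, where

$$\nu=1\quad(m=1),\qquad \nu=\tfrac12\quad(m=2),\qquad \nu=0\quad(m\ge3).$$

There is no boundary term, since $\alpha\beta$ vanishes at the origin when $m\ge2$. With $\gamma=m\beta$, the result is

$$\mathsf Q_m=\pi\int D\big\{q+(\dot\beta-\beta-\nu m\alpha)^2\big\}\,d\tau,$$

where

$$\begin{aligned}q={}&w^2\dot\alpha^2+\big[(m^2-1)w^2+2-m^2\nu^2\big]\alpha^2+\gamma^2-2\alpha\dot\alpha-2\nu\dot\alpha\gamma\\&+2\big[\nu-2(1-\nu)\xi\big]\alpha\gamma+h(\dot\alpha+\alpha+\gamma)^2 .\end{aligned}$$

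For $m\ge2$ we show that $q$ is positive definite in $(\dot\alpha,\alpha,\gamma)$. The form is affine in $\xi\in[-w,w]$ and nondecreasing in $h$. By Lemma 2 it suffices to treat the extreme case

$$w^2=\xi^2,\qquad h=\tfrac12\max(1-\xi^2,0),\qquad \xi\in\mathbb R .$$

The coefficient of $\gamma^2$ is positive. By Sylvester's criterion we need only check the $(\dot\alpha,\gamma)$ minor and the full determinant.

- **$m=0$.** Put $\alpha=r\zeta$. By (2), $\frac{d}{d\tau}[r^2(A-D)]=r^2\frac{d}{d\tau}(2U-b^2)$. Two integrations by parts turn (6) into
$$\mathsf Q_0=2\pi\int\Big\{r^2\big[A\dot\zeta^2+b^2(\dot\zeta+\zeta)^2+(b^2-2\dot U)\zeta^2\big]+D(\dot\beta-\beta)^2\Big\}\,d\tau .$$
Since $\dot U<0$, the integrand is nonnegative. It vanishes only for $\alpha=0$ and $\beta\propto r$, which is the isorotation.

- **$m=1$.** Here $q=w^2\dot\alpha^2-2\dot\alpha(\alpha+\beta)+(\alpha+\beta)^2+h(\dot\alpha+\alpha+\beta)^2$. As a form in $(\dot\alpha,\alpha+\beta)$ it has determinant $w^2-1+h(w^2+3)$, which is positive by Lemma 2. So $q$ vanishes only for constant $\alpha=-\beta$, which is a translation.

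- **$m=2$.** The minor is $\xi^2-\frac14+h(\xi^2+2)\ge\frac34$. The determinant is
$$\tfrac54+(\xi^2-1)(2\xi^2+\xi+2)+h\,(3\xi^4+2\xi^3+6\xi^2+4\xi+2),$$
which is positive for $|\xi|\ge1$. For $|\xi|<1$ it equals
$$\tfrac54+(1-\xi^2)\big[\tfrac32\xi^4+\xi^2(1+\xi)+\xi-1\big]\ \ge\ \tfrac54-(1-\xi^2)(1-\xi)\ \ge\ \tfrac54-\tfrac{32}{27}>0 .$$

- **$m\ge3$.** We may lower $m^2-1$ to $8$. The minor is $\xi^2+h(1+\xi^2)>0$. The determinant is
$$4\xi^4+2\xi^2-1+h\big[2+(2\xi+1)^2+\xi^2(8\xi^2+4\xi+3)\big],$$
which is positive for $|\xi|\ge1$. For $|\xi|<1$ the square bracket exceeds $2$, so the determinant exceeds $4\xi^4+\xi^2\ge0$.

By density, $\mathsf Q\ge0$ on $H^1$. By Fatou's lemma, the nonnegative integrands above vanish almost everywhere for any element of the kernel. The kernel therefore consists of the three symmetry modes.

If $\mathsf P(\sigma)\eta=0$ with $\eta\ne0$, then $\sigma$ is a root of $\mathsf Q[\eta]+\sigma\mathsf G[\eta]-\sigma^2\mathsf M[\eta]$. The discriminant is nonnegative, so $\sigma$ is real and there is no growing mode.

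Now let $\omega<1$. Up to a compact form, (3) shows that $\mathsf Q$ dominates $(1-\omega^2)\|\nabla\eta\|^2+(\mu^2-\omega^2)\|\eta\|^2$. Hence $\mathsf Q$ is $H^1$-coercive on the orthogonal complement of its kernel. After applying a symmetry, any nearby field is $\exp_\psi\eta$ with $\eta$ in this complement. Taylor's formula gives

$$F_\omega[\exp_\psi\eta]-F_\omega[\psi]=\tfrac12\mathsf Q[\eta]+O\big(\|\eta\|_{W^{1,\infty}}\|\eta\|_{H^1}^2\big),$$

so $\psi$ is a strict local minimum. Finally, the energy at isospin $K=\omega\Lambda[\psi]$ satisfies $M+K^2/(2\Lambda)\ge F_\omega+\omega K$, with equality at $\psi$. This proves part (ii).

## V. Growing modes for $\omega>1$

Fix a hedgehog with $B\ge1$ and $1<\omega<\mu$. We take $m$ large and $\sigma=O(m)$, and write $\sigma=\sigma_1+i\sigma_2$. Constants $C$ do not depend on $m$, and $\|\cdot\|$ is the norm of $L^2(r\,dr)$.

The plan is to trap a mode behind an artificial barrier, push it into the upper half-plane with a small damping, and then remove both the barrier and the damping.

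### A. The ergoregion

Let $e_f,e_\Theta$ be the polar and azimuthal unit vectors of the target sphere. We take $\eta=e^{im\theta}(u\,e_f-iv\,e_\Theta)$ and identify $\eta$ with $(u(r),v(r))$. Put

$$k=\frac mr,\quad a_1=\omega s,\quad a_2=\frac{Bs}r,\quad n=|\eta'|^2+(k^2+m^2)|\eta|^2,\quad \|\eta\|_m^2=\int n\,r\,dr .$$

For each fixed large $m$, $\|\cdot\|_m$ is equivalent to the $H^1$ norm. Dropping a factor $2\pi$, write $\mathsf P(\sigma)[\eta]=\int p(\sigma)\,r\,dr$. The terms of (3) with two derivatives contribute

$$\begin{aligned}p_0={}&|u'|^2+|v'|^2+(k^2-\sigma^2)|\eta|^2+|a_2u'+kf'v|^2\\&-|a_1u'+\sigma f'v|^2-(a_1k-a_2\sigma)^2|u|^2\end{aligned} \tag{7}$$

for real $\sigma$, extended polynomially to complex $\sigma$. The remaining terms, including those from the polar frame, are bounded by $C(1+r^{-1})|\eta|\,(|\eta'|+(k+m)|\eta|)$. Writing $g$ for the density of $\mathsf G$, we therefore have

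$$|p-p_0|\le \frac{Cn}{m},\qquad |g|\le C|\eta|^2+Ce^{-r/C}|\eta|\big(|\eta'|+m|\eta|\big). \tag{8}$$

If $\chi$ is real and $\chi,\chi'$ are bounded, the product rule gives

$$\langle\mathsf P(\sigma)\eta,\chi\eta\rangle=\int\chi\,p(\sigma)\,r\,dr+O(m^{-1})\int_{\operatorname{supp}\chi'}n\,r\,dr. \tag{9}$$

We also have $\operatorname{Re}p(\sigma)\ge p(\sigma_1)$ and $\operatorname{Im}\mathsf P(\sigma)[\eta]=\sigma_2\,\mathsf P'(\sigma_1)[\eta]$, where $\mathsf P'=\partial_\sigma\mathsf P$.

Set $\sigma=Vk$ with $V$ real. The coefficient of $|u|^2$ in (7) is $k^2\Delta$, where

$$\Delta=1-V^2-(a_1-a_2V)^2 .$$

At $V=0$ we have $\Delta=\kappa$, which is negative on the annulus $\omega s>1$. Short waves there can carry negative energy. This annulus is an ergoregion for the second of the two characteristic cones of the model [13].

Nevertheless, $p_0$ is positive at a suitable local velocity. Its $(u',kv)$ block has first diagonal entry $\kappa+D$ and determinant $(\kappa+D)(1-V^2)+f'^2\Delta$. At

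$$V_0=\frac{a_1a_2}{1+a_2^2}=r\,\Omega(r),\qquad \Omega=\frac{\omega Bs^2}{r^2+B^2s^2},$$

we find $1-V_0^2\ge\Delta=(\kappa+D)/(1+D)$, which has a positive lower bound. So there is $c_0>0$ such that

$$p_0(Vk)\ge c_0\big(|\eta'|^2+k^2|\eta|^2\big)\qquad\text{whenever }|V-V_0(r)|\le c_0. \tag{10}$$

The functions $\Omega$ and $\Omega'$ are bounded. Comparing $p(\sigma_1)$ with $p(m\Omega)$ by means of (8), we obtain

$$\operatorname{Re}p(\sigma)\ge n/C-Cm^2|\eta|^2\qquad(|\sigma|\le m). \tag{11}$$

### B. Trapped modes

Fix a small $\delta>0$, and put $R=\delta^{-1/2}$. Let $W=m^2$ for $r\ge3R$ and $W=0$ otherwise. Define

$$\mathsf P_{\lambda,\epsilon}(\sigma)=\mathsf P(\sigma)+\lambda W-i\epsilon,\qquad \mathcal D=\{|\sigma-2\delta m|\le\delta m\}.$$

From now on constants may depend on $\delta$, except for those in (8), (10) and (11). If $\delta$ is small enough, then

$$p\big(m(\Omega+4\delta)\big)+W|\eta|^2\ge n/C\qquad\text{for all }r, \tag{12}$$

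$$\operatorname{Re}p(\sigma)+W|\eta|^2\ge n/C\qquad\text{for }r\ge R,\ \sigma\in\mathcal D. \tag{13}$$

For $r\le3R$ these follow from (8) and (10), because the velocities involved differ from $V_0$ by $O(\sqrt\delta)$. For $r\ge3R$, the coefficients $a_1,a_2,f'$ are small and $W$ dominates $\sigma^2$.

By (11) and (13), $\mathsf P_{1,0}(\sigma)$ is coercive up to a compact form on $\mathcal D$. It is thus Fredholm of index zero from $H^1$ to $H^{-1}$. Let $\Sigma\subset\mathcal D$ be the set where it is not invertible, and put $d(\sigma)=\min\{\operatorname{dist}(\sigma,\Sigma),\delta m/4\}$.

**Lemma 3.** *The set $\Sigma$ is real, has at most $Cm$ points, and contains a point $\sigma_*$ with $|\sigma_*-2\delta m|\le C\sqrt m$. For $|\sigma-2\delta m|\le\delta m/2$,*

$$\|\mathsf P_{1,0}(\sigma)^{-1}\|_{L^2\to L^2}\le\frac{C}{m\,d(\sigma)}. \tag{14}$$

*Proof.* Let $\mathsf P_{1,0}(\sigma)\eta=G$ with $\sigma\in\mathcal D$, and set $\chi=(\Omega+4\delta-\sigma_1/m)^{-1}$. This function is bounded above and below by positive constants. Since $p$ is concave in real $\sigma$,

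$$\chi\,p\big(m(\Omega+4\delta)\big)\le\chi\,p(\sigma_1)+m\,\partial_\sigma p(\sigma_1).$$

Add $\chi W|\eta|^2$ to both sides, integrate, and use (9) and (12). This gives

$$\|\eta\|_m^2/C\le C\|G\|\,\|\eta\|+m\,\mathsf P'(\sigma_1)[\eta]. \tag{15}$$

Also $|\sigma_2\,\mathsf P'(\sigma_1)[\eta]|\le\|G\|\,\|\eta\|$. Hence $\Sigma$ is real, and the inverse has norm at most $C/(m|\sigma_2|)$ off the real axis.

This proves (14) when $|\sigma_2|\ge d(\sigma)/2$. Otherwise, the disc $|\varsigma-\sigma_1|\le\ell=3d(\sigma)/4$ misses $\Sigma$. On its boundary, $(\ell^2-(\varsigma-\sigma_1)^2)\,\mathsf P_{1,0}(\varsigma)^{-1}$ has norm at most $C\ell/m$. The maximum principle then gives (14).

By the analytic Fredholm theorem, $\Sigma$ is finite. At each of its points, (15) shows that $\mathsf P'$ is positive definite on the kernel. The number of negative directions of $\mathsf P_{1,0}(\sigma)$ therefore drops each time real $\sigma$ increases through a point of $\Sigma$. By (11) and (13), this number is at most the number of radial Neumann eigenvalues below $Cm^2$ on the disc $r\le R$, counted for both components. That is $O(m)$.

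Finally, at $\sigma=2\delta m$ we have

$$\Delta=1-4\delta^2r^2-(\omega-2B\delta)^2s^2 .$$

This is positive at the origin. Because $\omega>1$, it is negative at the equator for small $\delta$. So it vanishes at some $r_0\in(0,R)$. Take $v=0$ and $u=\varphi(\sqrt m\,(r-r_0))$ with $0\ne\varphi\in C_c^\infty(\mathbb R)$. By (7), $\|\mathsf P_{1,0}(2\delta m)\eta\|\le Cm^{3/2}\|\eta\|$. Now (14) gives $d(2\delta m)\le C\sqrt m$. ∎

### C. Removing the barrier

Fix $N\ge2$.

**Lemma 4.** *Let $0\le\lambda\le1$, $0<\epsilon\le m^{-N}$, $|\sigma-2\delta m|\le\delta m/2$ and $\sigma_2\ge0$. Then $\mathsf P_{\lambda,\epsilon}(\sigma)$ is Fredholm of index zero. If $\eta\neq0$ lies in its kernel, then*

$$\sigma_2>0,\qquad \|\eta\|_m\le Cm\|\eta\|,\qquad \|\eta\|\le C\|\eta\|_{L^2(r\le R)},\qquad d(\sigma)\le Cm^{-N-1}.$$

*Proof.* By (8), $-\operatorname{Im}\mathsf P_{\lambda,\epsilon}(\sigma)\ge\epsilon\|\eta\|^2$ up to a compact form. With (11), this shows that $(1+iL)\mathsf P_{\lambda,\epsilon}(\sigma)$ is coercive up to a compact form for large $L$. This gives the Fredholm property.

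Now pair the equation with $\eta$. The real part and (11) give $\|\eta\|_m\le Cm\|\eta\|$. The imaginary part is

$$\sigma_2\,\mathsf P'(\sigma_1)[\eta]=\epsilon\|\eta\|^2. \tag{16}$$

Hence $\sigma_2>0$ and $\mathsf G[\eta]>2\sigma_1\mathsf M[\eta]\ge2\delta m\|\eta\|^2$. By (8),

$$\delta\|\eta\|\le C_1\|\eta\|_{L^2(r\le R)}+C_1\big(e^{-R/C_1}+m^{-1}\big)\|\eta\|,$$

with $C_1$ independent of $\delta$. Since $R=\delta^{-1/2}$, the last term is absorbed for small $\delta$ and large $m$.

If $\chi\geq0$ is a cutoff supported in $(R,3R)$, then (9) and (13) give

$$\int\chi\,n\,r\,dr\le \frac Cm\int_{\operatorname{supp}\chi}n\,r\,dr .$$

Iterating with nested cutoffs, we find $\int_{3R/2}^{2R}n\,r\,dr\le Cm^{-2N}\|\eta\|^2$. Let $\tilde\eta$ be $\eta$ times a cutoff that equals $1$ for $r\le3R/2$ and $0$ for $r\ge2R$. Then

$$\|\mathsf P_{1,0}(\sigma)\tilde\eta\|\le Cm^{-N}\|\eta\|\le Cm^{-N}\|\tilde\eta\|,$$

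and (14) gives the bound on $d(\sigma)$. ∎

We now use the operator form of Rouché's theorem, due to Gohberg and Sigal [14]. Consider a norm-continuous family of holomorphic operator functions on a closed rectangle, Fredholm of index zero there and invertible on its boundary. The theorem says that the number of interior points of non-invertibility, counted with multiplicity, is constant along the family.

As $\Sigma$ has at most $Cm$ points, we can choose real numbers $\sigma_-<\sigma_*<\sigma_+$ within distance $1$ of $\sigma_*$ and at distance at least $m^{-N}$ from $\Sigma$. Apply the theorem first on $[\sigma_-,\sigma_+]\times[-m^{-N},m^{-N}]$. It shows that $\mathsf P_{1,\epsilon}$ has an eigenvalue in this rectangle for all small $\epsilon>0$. By (15) with $G=i\epsilon\eta$, and by (16), this eigenvalue has $\sigma_2>0$. It therefore lies in

$$\mathcal R=[\sigma_-,\sigma_+]\times[0,m^{-N}].$$

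By Lemma 4, $\mathsf P_{\lambda,\epsilon}$ is invertible on $\partial\mathcal R$ for every $\lambda\in[0,1]$. Hence $\mathsf P_{0,\epsilon}$ also has an eigenvalue in $\mathcal R$.

Keep $m$ fixed, normalize the eigenfunctions in $L^2$, and let $\epsilon\to0$. By Lemma 4 they are bounded in $H^1$, and a fixed fraction of their norm stays in $r\le R$. Rellich's theorem yields a nonzero $\eta\in H^1$ and a point $\sigma\in\mathcal R$ with $\mathsf P(\sigma)\eta=0$.

It remains to exclude real $\sigma$. At large $r$, the system is the linearization about the vacuum up to exponentially small terms. The functions $y_\pm=\sqrt r\,(u\pm v)$ therefore satisfy

$$y_\pm''+\big((\sigma\pm\omega)^2-\mu^2\big)y_\pm=O(r^{-2})\big(|y|+|y'|\big).$$

If $\sigma$ is real, both coefficients on the left are positive, since $\sigma\ge\delta m>\mu+\omega$. The positive quantity

$$E=\sum_\pm\Big(|y_\pm'|^2+\big((\sigma\pm\omega)^2-\mu^2\big)|y_\pm|^2\Big)$$

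then obeys $|E'|=O(r^{-2})E$. It either tends to a positive limit or vanishes for large $r$. Since $\eta\in H^1$, $E$ is integrable and so must vanish. The radial system has the invertible leading matrix $\operatorname{diag}(\kappa+D,1)$, so $\eta\equiv0$, a contradiction.

Thus $0<\operatorname{Im}\sigma\le m^{-N}$, which proves part (iii).

## VI. Conclusions

For every mass parameter, an exponentially localized isospinning charge-1 hedgehog is free of growing modes if and only if $\omega\le1$. This turns the numerical threshold of [4,5] into a theorem. It also shows that, in charge 1, no symmetry-breaking instability occurs before the threshold is reached.

Above the threshold, hedgehogs remain exact solutions of the full field equation. They are unstable to infinitely many non-axisymmetric modes, in which negative-energy waves trapped in the ergoregion couple to meson radiation. The growth rates of the modes we construct decrease faster than any power of $m$. These modes may therefore be hard to see in time-dependent simulations, even though a relaxation algorithm fails at once.

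Our dynamical statements concern the linearized equation, and our minimality statement is local. We have not treated the endpoint $\omega=\mu$, where exponential localization is lost, or the breakup of multisolitons reported in [4,5].

## Appendix: Existence of charge-1 hedgehogs

We prove part (i) by shooting, first for $\omega\le1$.

With $f=\pi-rH$, equation (1) takes the form $H''+3H'/r=\Phi(r,H,H')$ with $\Phi$ smooth. For each $a$ it has a unique regular solution with $H(0)=a$. This solution is even in $r$ and depends continuously on the parameters. The value $a=0$ gives $f\equiv\pi$, so every charge-1 hedgehog has $f'(0)<0$.

For $a>0$, follow the solution while $f>0$ and $f'<0$. It cannot blow up, because $\dot T\le D$ and $\kappa+D\ge\min(1,r^{-2})$. Call $a$ an *overshoot* if $f$ reaches $0$, and an *undershoot* if $f'$ vanishes first.

*Both conditions are open.* At an overshoot, $f'\neq0$ by uniqueness. At an undershoot, $(\kappa+D)f''=s(c/r^2+U_z)$. If this vanished, then $c<0$, and differentiating (1) would give $(\kappa+D)f'''=-2sc/r^3>0$. That would make $f'$ positive just before its first zero. So the zero of $f'$ is simple.

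*Small $a$ undershoot.* As $a\to0$, $(\pi-f)/a$ converges locally in $C^1$ to a multiple of the Bessel function $J_1(\sqrt{\mu^2+\omega^2}\,r)$, whose derivative changes sign.

*Large $a$ overshoot.* In the variable $ar$, the equation has a regular limit as $a\to\infty$. Hence $b\ge a^2/2$ for $r\le r_1/a$, with $r_1>0$ independent of large $a$. By (2), $(r^2T)'=r(b^2-2U)$, and $0\le U\le2\mu^2$. Thus

$$r^2T\ge\tfrac18r_1^2a^2-2\mu^2r^2\qquad(r\ge r_1/a).$$

Since $(\kappa+D)f'^2\ge2T$, the derivative $f'$ cannot vanish for $r\le2$, and $|f'|\ge a/C$ on $[1,2]$. So $f$ reaches $0$.

Choose an undershoot $a_-$ and a larger overshoot $a_+$. By connectedness, some $a$ between them is neither. Its profile decreases to a limit $f_\infty\in[0,\pi)$. As $T$ is bounded below and $\dot T\le r^{-2}$, the stress $T$ converges. Hence $(\kappa+D)f'^2$ converges, and its limit is $0$ because $f'$ is integrable.

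Suppose that $f_\infty>0$. If $\kappa(f_\infty)>0$, the first term on the right of (1) tends to zero. Otherwise $\omega=1$ and $f_\infty=\pi/2$, and that term is nonnegative for $r>1$. In both cases the right side of (1) has a positive lower limit. Then $r(\kappa+D)f'\to+\infty$, a contradiction. So $f_\infty=0$, $f'\to0$, and the solution is a hedgehog.

Now let $\mu>1$. At $\omega=1$, each $a\in[a_-,a_+]$ either undershoots or reaches $f<\pi/4$ with $f'<0$. These conditions are open in $(a,\omega)$, as is the positivity of $\kappa+D$ up to that point. By compactness they persist for $1<\omega<\omega_*$, for some $\omega_*\le\min(\mu,\sqrt2)$. After decreasing $\omega_*$ if necessary, $a_-$ still undershoots and $a_+$ still overshoots. Once $f<\pi/4$ we have $\kappa\ge1-\omega^2/2>0$, so the rest of the argument is unchanged. ∎
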